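\documentclass[11pt]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{An Elementary Proof of Fang's Theorem on Deep Holes of Full-Length Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang recently completed the proof of the Cheng--Murray conjecture by
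showing that, for $3\le k\le\lfloor q/2\rfloor$, the deep holes of the
full-length Reed--Solomon code $\RS_q(k)$ are exactly the words of
degree $k$. We give a short, self-contained proof of this theorem for
every prime power $q$. When $q$ is even or $q>3(k-1)$, we add up powers
of the terms in Segre's lemma of tangents over all lines of a plane,
which shows that the high coefficients of a deep hole vanish. In the
other cases, a count of involutions of the projective line shows that a
deep hole agrees with one rational function on more than half of the
field, and a pigeonhole argument extends the agreement to the whole field.
\end{abstract}

\section{Introduction}

Fix a prime power $q$ and an integer $1\le k<q$. The \emph{full-length
Reed--Solomon code} $\RS_q(k)$ consists of the vectors
$(f(x))_{x\in\F_q}$ with $f\in\F_q[X]$ and $\deg f<k$. We identify each
word of $\F_q^q$ with the unique polynomial $U$ of degree less than $q$
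whose values are its entries.

Any $k$ entries of a word are matched by a codeword, so every word is
within Hamming distance $q-k$ of the code. If $\deg U=k$, then $U-f$ has
at most $k$ roots for each codeword $f$, and the distance equals $q-k$.
The words at this largest possible distance are called \emph{deep holes}.
Thus $U$ is a deep hole exactly when
\begin{equation}\label{eq:deep}
\text{no polynomial of degree less than $k$ agrees with $U$ at $k+1$
points of $\F_q$.}
\end{equation}
In particular, every deep hole has degree at least $k$. With its known
exceptions removed, the conjecture of Cheng and Murray~\cite{CM} reads
as follows.

\begin{conjecture}[Cheng--Murray]\label{conj:CM}
Suppose that $3\le k\le q-2$, and that $k\ne q-3$ if $q$ is even.
Then every deep hole of $\RS_q(k)$ has degree $k$.
\end{conjecture}

\subsection{Related Work}

Words of degree $k+1$ lead to a subset-sum problem, which was treated by
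Li and Wan~\cite{LiWan} and by Li and Zhu~\cite{LiZhu}. For words of
arbitrary degree, Zhuang, Cheng, and Li~\cite{ZCL} settled the odd prime
fields. Kaipa~\cite{Kaipa} settled $k\ge\lfloor(q-1)/2\rfloor$, using the
extension theorem of Seroussi and Roth~\cite{SR}.

Three independent preprints appeared in October 2026. Chen and
Huang~\cite{ChenHuang} proved the conjecture for $q>19683$, using bounds
for planar arcs and for independent sets in graphs. The first version of
Fan's paper~\cite{Fan} treats $\deg U\le k+7$, partly by computer, as well
as fields that are large in terms of $\deg U-k$; we have not consulted its
later version. Fang~\cite{Fang} proved the conjecture for all $q$ and
$3\le k\le\lfloor q/2\rfloor$, the range left open by~\cite{Kaipa}.

Fang's proof, the only complete one known to us, has two parts. For $q$
even or $q>3(k-1)$, it starts from the tangent-envelope theorem for arcs
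(see~\cite{BLsurvey}), identifies a section of the envelope with a
discriminant, and differentiates it. For the other odd $q$, it develops a
calculus of local syndromes and compares the density of certain bad sets
with a count of matchings. That comparison covers $q\ge41$. The smaller
fields require further arguments, together with \cite{ZCL},
\cite{Kaipa}, and a theorem on restricted sumsets.

\subsection{Main Result and Proof Outline}

We give a simpler proof of Fang's theorem.

\begin{theorem}[Fang~\cite{Fang}]\label{thm:main}
For every prime power $q$ and every $3\le k\le\lfloor q/2\rfloor$, the
deep holes of $\RS_q(k)$ are exactly the words of degree $k$.
\end{theorem}

We keep Fang's division into two ranges and shorten the argument in each.
No result from the papers above is assumed.

In the first range, fixing $k-2$ coordinates turns a deep hole into a
planar set with no three collinear points. Segre's lemma of
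tangents~\cite{Segre} attaches opposite weights to the two ends of each
secant. We sum the first powers of these weights over all lines, and then
their cubes (their squares if $q$ is even). Comparing the two sums gives
linear equations for $U$. These equations are Fang's differential
constraints in dual form, but neither the envelope nor the discriminant
is needed to reach them.

In the second range, we fit a rational function to $U$ on a single set of
$k+2$ points. Each point where the fit fails produces, by an explicit
formula, an involution of the projective line that interchanges no two
points of the set. For a well-chosen set there are fewer than $(q-1)/2$
such involutions, so the fit holds on more than half of $\F_q$. A
pigeonhole lemma then shows that it holds everywhere. This last step
replaces both the density estimate and the separate arguments for small
fields. The only numerical work is to evaluate one product formula at
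eight points.

\medskip\noindent\emph{Sources of the ideas.}
The following come from~\cite{Fang}: passing from products of linear
factors to arbitrary polynomials by linearity, the rational ``templates'',
the injection from failures to involutions, and the exact average in
Appendix~\ref{app:count} with its recurrence. Our pigeonhole step extends
to all $q$ the argument given there for $(q,k)=(27,10)$. The planar
projection is standard and is also used in~\cite{ChenHuang,Fan}. For the
lemma of tangents see~\cite{BLplanar}, and for a treatment through slopes
see~\cite{Muller}. Subsets of a conic whose secants cover the rest of the
plane were found by random choice by Kov\'acs~\cite{Kovacs} and applied to
normal rational curves by Storme~\cite{Storme}; see also~\cite{BDMP}.
Sums of distinct elements of large subsets of a group were studied by
Roth and Lempel~\cite{RL}.

\subsection{Organization}

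Section~\ref{sec:sums} contains the pigeonhole lemma.
Sections~\ref{sec:tangents} and~\ref{sec:involutions} treat the two ranges,
and Section~\ref{sec:completion} puts them together. The count of
involutions is carried out in Appendix~\ref{app:count}.

\section{Power Sums and Sums of Distinct Elements}\label{sec:sums}

In this section, we fix notation and prove the one additive fact that we
need. For $S\subseteq\F_q$, write $P_S(X)=\prod_{a\in S}(X-a)$. We use
Wilson's identity $\prod_{a\in\F_q^\times}a=-1$ and, with $0^0=1$, the
power sums
\begin{equation}\label{eq:power}
\sum_{a\in\F_q}a^n=
\begin{cases}
-1,&\text{if $n$ is a positive multiple of $q-1$},\\
0,&\text{for all other $n\ge0$}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:sums}
Let $q$ be odd, and let $\Gamma$ be the additive or the multiplicative
group of $\F_q$, written additively in both cases. Suppose that
$A\subseteq\Gamma$ and $m\ge2$ satisfy
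\[
2|A|\ge|\Gamma|+4,\qquad (m+1)\,|\Gamma|<|A|\,(|A|-1).
\]
Then every $g\in\Gamma$ is a sum of $m$ distinct elements of $A$.
\end{lemma}

\begin{proof}
For every $g\in\Gamma$, the set $A\cap(g-A)$ has at least four elements,
and at most two of them satisfy $2a=g$. So $g$ is a sum of two distinct
elements of $A$. The same bound gives at least $4|A|$ ordered triples in
$A$ with sum $g$, of which at most $3|A|$ have a repeated entry. So $g$ is
also a sum of three distinct elements of $A$.

Now write $m=m_0+2j$ with $m_0\in\{2,3\}$. Since
\[
\binom{|A|}{2}\Big/|\Gamma|>\frac{m+1}{2}\ge j+m_0-1,
\]
some $s\in\Gamma$ is the sum of at least $j+m_0$ two-element subsets of
$A$. These subsets are pairwise disjoint. Write $g-js$ as a sum of $m_0$
distinct elements of $A$, and adjoin $j$ of the subsets that avoid those
elements.
\end{proof}

\section{Deep-Hole Classification via Tangent Sums}\label{sec:tangents}

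In this section, we treat the first range. Put
\[
t=k-1,\qquad
e=\begin{cases}2,&q\text{ even},\\3,&q\text{ odd}.\end{cases}
\]
We assume throughout the section that $k\ge3$, that $q>et$, and that $U$
is a deep hole of $\RS_q(k)$.

\subsection{Summing the Lemma of Tangents}

Fix $B\subseteq\F_q$ with $|B|=k-2$, and put $P=P_B$ and
$D=\F_q\setminus B$. Let $I$ be the polynomial of degree less than $k-2$
that agrees with $U$ on $B$, and define
\[
f(a)=\frac{U(a)-I(a)}{P(a)}\qquad(a\in D).
\]
No line $y=mx+c$ contains three points of the graph of $f$, since
otherwise $I+(mX+c)P$ would violate~\eqref{eq:deep}. Hence, for each
$a\in D$, the $q-t$ slopes
\[
m_{ab}=\frac{f(a)-f(b)}{a-b}\qquad(b\in D\setminus\{a\})
\]
are distinct. Let $M_a$ be the set of the other $t$ elements of $\F_q$.
These are the slopes of the lines that meet the graph only at $(a,f(a))$.
Put
\[
w_a(Y)=P(a)\prod_{\mu\in M_a}(Y-\mu),\qquad s_a=\sum_{\mu\in M_a}\mu.
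\]

\begin{lemma}[Segre's lemma of tangents]\label{lem:segre}
For distinct $a,b\in D$, we have $w_a(m_{ab})=-w_b(m_{ab})$.
\end{lemma}

\begin{proof}
Let $y=mx+c$ be the line through $(a,f(a))$ and $(b,f(b))$, and put
$D'=D\setminus\{a,b\}$. Wilson's identity gives both
\[
\prod_{\mu\in M_a}(m-\mu)\prod_{x\in D'}(m-m_{ax})=-1
\quad\text{and}\quad
P(a)\,(a-b)\prod_{x\in D'}(a-x)=-1.
\]
Multiply them and use $(a-x)(m-m_{ax})=f(x)-mx-c$ to obtain
\[
(a-b)\,w_a(m)\prod_{x\in D'}\bigl(f(x)-mx-c\bigr)=1.
\]
Exchanging $a$ and $b$ leaves the product over $D'$ unchanged and reverses
the sign of $a-b$.
\end{proof}

\begin{lemma}\label{lem:tangent-sum}
For $d\in\{1,e\}$ and every $g\in\F_q[X]$ with $\deg g\le q-dt$,
\begin{equation}\label{eq:tangent-sum}
\sum_{a\in D}P(a)^d\bigl(d\,s_a\,g(a)+f(a)g'(a)\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $g=X^j$ with $0\le j\le q-dt$. We evaluate
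\[
\Sigma=\sum_{a\in D}\ \sum_{m\in\F_q}
w_a(m)^d\,m^{q-dt-j}\,\bigl(ma-f(a)\bigr)^j
\]
in two ways.

First, assign to $(a,m)$ the line of slope $m$ through $(a,f(a))$. The
factors $m$ and $ma-f(a)$ depend only on this line. If a line comes from
just one pair $(a,m)$, then $m\in M_a$ and $w_a(m)=0$. Otherwise it comes
from exactly two pairs. Their terms cancel by Lemma~\ref{lem:segre},
because $d$ is odd or $q$ is even. Thus $\Sigma=0$.

Second, for fixed $a$ the summand is a polynomial in $m$ of degree at most
$q$. Its coefficient of $m^{q-1}$ is
$-P(a)^d\bigl(d\,s_a\,g(a)+f(a)g'(a)\bigr)$. By~\eqref{eq:power}, the sum
over $m$ is the negative of this coefficient. So $\Sigma$ is the left side
of~\eqref{eq:tangent-sum}.
\end{proof}

\subsection{Linear Constraints and Classification}

The two choices of $d$ allow us to eliminate the unknown numbers $s_a$.

\begin{proposition}\label{prop:linear}
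If $H,g\in\F_q[X]$ satisfy $\deg H\le(e-1)(k-2)$ and $\deg g\le q-et$, then
\begin{equation}\label{eq:linear}
\sum_{a\in\F_q}U(a)\,\bigl(e(Hg)'-Hg'\bigr)(a)=0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $H=P^{e-1}$, with $P=P_B$ as above. Since
$\deg(Hg)\le q-k$, we may apply Lemma~\ref{lem:tangent-sum} to $Hg$ with
$d=1$. Multiply the result by $e$, and subtract~\eqref{eq:tangent-sum} for
$g$ with $d=e$. This leaves
\[
\sum_{a\in D}P(a)f(a)\,\bigl(e(Hg)'-Hg'\bigr)(a)=0.
\]
Here $Pf=U-I$ on $D$, and $U-I$ vanishes on $B$. So we may replace $Pf$ by
$U-I$ and sum over all of $\F_q$. The contribution of $I$ is zero
by~\eqref{eq:power}, since $I\cdot(e(Hg)'-Hg')$ has degree at most $q-4$.
This proves~\eqref{eq:linear} for $H=P_B^{e-1}$ and every $(k-2)$-set $B$.

It remains to see that these polynomials $H$ span the space of all
polynomials of degree at most $(e-1)(k-2)$. As $q>et$, there are $k-2$
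disjoint $e$-subsets of $\F_q$. When $b$ runs through one of them, the
powers $(X-b)^{e-1}$ form a basis of the polynomials of degree at most
$e-1$; for $e=3$ this uses that $q$ is odd. Let $B$ run through the sets
with one element in each subset. The resulting polynomials $P_B^{e-1}$
span all products of $k-2$ polynomials of degree at most $e-1$, and these
products include every required monomial.
\end{proof}

\begin{theorem}\label{thm:low}
Let $k\ge3$. Suppose that $q$ is even and $q>2(k-1)$, or that $q$ is odd
and $q>3(k-1)$. Then every deep hole $U$ of $\RS_q(k)$ has degree $k$.
\end{theorem}

\begin{proof}
The integers $\alpha=(e-1)(k-2)$ and $\beta=q-et$ are positive, and
$\alpha+\beta-2=q-k-e$. So every $n$ with $0\le n\le q-k-e$ can be written
as $i+j$ with $0\le i<\alpha$ and $0\le j<\beta$. Apply~\eqref{eq:linear}
to $(H,g)=(X^{i+1},X^j)$ and to $(H,g)=(X^i,X^{j+1})$. The product $Hg$ is
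the same in both cases, while $Hg'$ is $jX^n$ in one and $(j+1)X^n$ in the
other. Subtracting gives
\[
\sum_{a\in\F_q}U(a)\,a^n=0\qquad(0\le n\le q-k-e).
\]
By~\eqref{eq:power}, this sum is the negative of the coefficient of
$X^{q-1-n}$ in $U$. Hence $\deg U\le k+e-2$, which settles even $q$.

For odd $q$, suppose that $U=c_1X^{k+1}+c_0X^k+\cdots$ with $c_1\ne0$.
Since $q\ge3k-2\ge k+4$, Lemma~\ref{lem:sums} applies with
$A=\Gamma=(\F_q,+)$ and $m=k+1$. It gives a $(k+1)$-set $V$ whose elements
sum to $-c_0/c_1$. Then $U-c_1P_V$ has degree less than $k$ and agrees with
$U$ on $V$, contradicting~\eqref{eq:deep}.
\end{proof}

\section{Deep-Hole Classification via Involutions}\label{sec:involutions}

In this section, we treat the second range. Let $q$ be odd, let
$3\le k\le q-2$, and let $U$ be a deep hole of $\RS_q(k)$. The group
$\PGL_2(q)$ acts on $\PP^1=\F_q\cup\{\infty\}$ by M\"obius transformations.
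For $B\subseteq\PP^1$, let $N(B)$ be the number of involutions in
$\PGL_2(q)$ that interchange no two distinct points of $B$.

\subsection{A Template and Its Failures}

Fix $B\subseteq\F_q$ with $|B|=k+2$. There are polynomials $\ell$ and $F$,
not both zero, with
\[
\deg\ell\le1,\qquad\deg F\le k,\qquad
\ell(b)U(b)=F(b)\quad(b\in B),
\]
because these are $k+2$ homogeneous linear equations in $k+3$ unknowns.
We have $\ell\ne0$, since otherwise $F$ would have $k+2$ roots and would
vanish too. After scaling, either $\ell=\zeta-X$ for some $\zeta\in\F_q$,
or $\ell=1$, in which case we put $\zeta=\infty$. The function $F/\ell$ is
a template in the sense of~\cite{Fang}.

For a polynomial $G$ of degree at most $k$, let $G(\infty)$ denote its
coefficient of $X^k$. Then, for either kind of $\zeta$,
\begin{equation}\label{eq:divide}
G(\zeta)=0\iff G=\ell J\text{ for some polynomial $J$ with $\deg J<k$}.
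\end{equation}
It follows that $F(\zeta)\ne0$. Indeed, if $F=\ell J$ with $\deg J<k$, then
$J$ agrees with $U$ on $B\setminus\{\zeta\}$, contrary to~\eqref{eq:deep}.
Therefore the set
\[
T=\{x\in\F_q:\ell(x)U(x)=F(x)\}
\]
contains $B$ and does not contain $\zeta$. For $z\in\F_q\setminus T$, define
a M\"obius transformation
\[
\phi_z(x)=\frac{z-x}{\ell(x)}\quad\text{if }z\ne\zeta,
\qquad\qquad
\phi_z(x)=\frac1{\zeta-x}\quad\text{if }z=\zeta.
\]
In both cases $\phi_z(\zeta)=\infty$, and $\phi_z$ maps $T$ injectively
into $\F_q^\times$.

\begin{lemma}\label{lem:missed}
Let $z\in\F_q\setminus T$. If $z\ne\zeta$, some element of $\F_q^\times$ is
not a product of $k$ distinct elements of $\phi_z(T)$. If $z=\zeta$, some
element of $\F_q$ is not a sum of $k$ distinct elements of $\phi_z(T)$.
\end{lemma}

\begin{proof}
For a $k$-subset $C\subseteq T$, put
$G(X)=\prod_{c\in C}(X-c)/\ell(c)$. Then $G(\zeta)=1$, so
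\eqref{eq:divide} gives
\begin{equation}\label{eq:interpolant}
F-F(\zeta)\,G=\ell J,\qquad\deg J<k.
\end{equation}
The polynomial $J$ agrees with $U$ on $C$. Hence $J(z)\ne U(z)$
by~\eqref{eq:deep}. If $z\ne\zeta$, evaluating~\eqref{eq:interpolant} at
$z$ yields
\[
\prod_{c\in C}\phi_z(c)=G(z)\ne\frac{F(z)-\ell(z)U(z)}{F(\zeta)},
\]
and the right side is nonzero because $z\notin T$. If $z=\zeta$,
differentiating~\eqref{eq:interpolant} at $\zeta$ yields
\[
\sum_{c\in C}\phi_z(c)=G'(\zeta)
=\frac{F'(\zeta)+J(\zeta)}{F(\zeta)}
\ne\frac{F'(\zeta)+U(\zeta)}{F(\zeta)}.
\]
In each case the excluded value does not depend on $C$.
\end{proof}

We use this lemma twice. Applied inside $B$, it bounds the number of
failures.

\begin{lemma}\label{lem:failures}
We have $q-|T|\le N(B)$.
\end{lemma}

\begin{proof}
Let $z\in\F_q\setminus T$. The $k$-subsets of $B$ are the complements of
its two-element subsets. So if $z\ne\zeta$, Lemma~\ref{lem:missed} gives
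$\gamma\in\F_q^\times$ with $\phi_z(x)\phi_z(y)\ne\gamma$ for all distinct
$x,y\in B$, and we put $\iota(v)=\gamma/v$. If $z=\zeta$, it gives
$\gamma\in\F_q$ with $\phi_z(x)+\phi_z(y)\ne\gamma$ for all distinct
$x,y\in B$, and we put $\iota(v)=\gamma-v$.

In both cases $\tau_z=\phi_z^{-1}\circ\iota\circ\phi_z$ is an involution
that interchanges no two distinct points of $B$. Moreover,
\[
\tau_z(\zeta)=\phi_z^{-1}\bigl(\iota(\infty)\bigr)=z.
\]
Thus different points $z$ give different involutions.
\end{proof}

\subsection{Excluding Other Deep Holes}

We are still free to choose $B$. The next lemma does not involve $U$, and
is proved by averaging in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
If $q$ is an odd prime power with $2k+1\le q\le3(k-1)$, then some
$(k+2)$-subset $B\subseteq\F_q$ satisfies $N(B)\le(q-3)/2$.
\end{lemma}

\begin{theorem}\label{thm:middle}
If $q$ is odd and $2k+1\le q\le3(k-1)$, then every deep hole $U$ of
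$\RS_q(k)$ has degree $k$.
\end{theorem}

\begin{proof}
The hypotheses force $k\ge4$ and $q\ge9$. Choose $B$ as in
Lemma~\ref{lem:count}. Then $|T|\ge(q+3)/2$ by Lemma~\ref{lem:failures}.

Suppose that some $z\in\F_q\setminus T$ differs from $\zeta$. Take
$A\subseteq\phi_z(T)$ with $|A|=(q+3)/2$, and put $m=|A|-k$. The bounds on
$k$ give $2\le m\le(q+3)/6$, so
\[
(m+1)(q-1)\le\frac{(q+9)(q-1)}6<\frac{(q+3)(q+1)}4=|A|\,(|A|-1).
\]
By Lemma~\ref{lem:sums} with $\Gamma=\F_q^\times$, every nonzero element is
a product of $m$ distinct elements of $A$. Passing to complements in $A$,
it is also a product of $k$ distinct elements of $A$. This contradicts
Lemma~\ref{lem:missed}. Hence $T=\F_q\setminus\{\zeta\}$.

If $\zeta\in\F_q$, then $\phi_\zeta(T)=\F_q^\times$. Since
$(k+1)q\le q(q+1)/2<(q-1)(q-2)$, Lemma~\ref{lem:sums} applies with
$\Gamma=(\F_q,+)$, $A=\F_q^\times$, and $m=k$. This again contradicts
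Lemma~\ref{lem:missed}.

Therefore $\zeta=\infty$ and $T=\F_q$. So $U=F$, which has degree $k$
because $F(\infty)\ne0$.
\end{proof}

\section{Completion of the Proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in the introduction that words of degree $k$ are deep holes. For
the converse, let $3\le k\le\lfloor q/2\rfloor$. If $q$ is even, then
$q>2(k-1)$ and Theorem~\ref{thm:low} applies. If $q$ is odd, then
$q\ge2k+1$. In that case Theorem~\ref{thm:low} applies when $q>3(k-1)$, and
Theorem~\ref{thm:middle} applies otherwise.
\end{proof}

\section{Concluding Remarks}

For odd $q$, the same argument recovers the rest of
Conjecture~\ref{conj:CM}. An involution has at most two fixed points, so it
interchanges two points of any set with more than $(q+3)/2$ elements. For
$(q+1)/2\le k\le q-2$, every $(k+2)$-set $B$ therefore has $N(B)=0$, and
Lemma~\ref{lem:failures} gives $T=\F_q$ at once. The remaining cases of the
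conjecture, with $q$ even and $k>q/2$, are covered by Kaipa~\cite{Kaipa}.

\appendix
\section{Counting Involutions}\label{app:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The number $N(B)$ is invariant under $\PGL_2(q)$, and every proper subset
of $\PP^1$ can be moved off $\infty$. Since $N(B)$ and $(q-1)/2$ are
integers, it suffices to show that the mean of $N(B)$ over all
$(k+2)$-subsets of $\PP^1$ is less than $(q-1)/2$.

\emph{The mean.} The involutions are the maps $x\mapsto(ax+b)/(cx-a)$ with
$a^2+bc\ne0$, and there are $q^2$ of them. Each is determined by the binary
form $cX^2-2aXY-bY^2$, whose two distinct roots are its fixed points over
$\F_{q^2}$. Put $n=(q+1)/2$. Then $\binom{q+1}2=qn$ involutions have two
fixed points on $\PP^1$, and the others have none.

The subsets of $\PP^1$ containing no interchanged pair have generating
function $(1+2x)^n$ for an involution without fixed points. For one with
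two fixed points, the generating function is
\[
(1+x)^2(1+2x)^{n-1}=(1+2x)^n+x^2(1+2x)^{n-1}.
\]
Taking coefficients of $x^{k+2}$, we get
\begin{align*}
\sum_{|B|=k+2}N(B)
&=q^2\,2^{k+2}\binom n{k+2}+qn\,2^k\binom{n-1}k\\
&=q\,2^{k+1}\binom n{k+1}\,\frac{2q(q-2k-1)+(k+1)(k+2)}{2(k+2)}.
\end{align*}
Division by $\binom{q+1}{k+2}=\binom{q+1}{k+1}\frac{q-k}{k+2}$ shows that
the mean is $q\,\theta(q,k)$, where
\[
\theta(q,k)=\left(q-k-1-\frac{(k+1)(k-2)}{2(q-k)}\right)
\prod_{i=1}^k\frac{q+1-2i}{q+1-i}.
\]
We must prove that $\theta(q,k)<(q-1)/(2q)$.

\emph{The estimate.} Each factor of $\theta(q,k)$ is a positive increasing
function of the real variable $q\ge2k+1$. We need the following values.
\[
\begin{array}{c|cccccc|cc}
\toprule
k&4&5&6&7&8&9&10&11\\
q&9&11&13&17&19&23&27&30\\
\midrule
\theta(q,k)&\dfrac8{21}&\dfrac8{33}&\dfrac{64}{429}&\dfrac{896}{2431}&
\dfrac{10624}{46189}&\dfrac{2688}{7429}&\dfrac{8192}{17595}&
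\dfrac{459}{1120}\\[8pt]
\bottomrule
\end{array}
\]
For $4\le k\le9$, the listed $q$ is the largest odd prime power not
exceeding $3k-3$. All six values are less than $4/9$, and
$4/9\le(q-1)/(2q)$ for $q\ge9$.

For $k\ge10$, we have $\theta(q,k)\le\theta_k$, where
\[
\theta_k=\theta(3k-3,k)=\frac{(k-2)(7k-13)}{2(2k-3)}\cdot
\frac{(3k-4)(3k-6)\cdots(k-2)}{(3k-3)(3k-4)\cdots(2k-2)}.
\]
Cancelling common factors gives
\[
\frac{\theta_{k+2}}{\theta_k}
=2\cdot\frac{k(2k-1)}{(k-2)(3k+3)}\cdot\frac{k(2k-2)}{(k-2)(3k+1)}
\cdot\frac{(2k-3)(7k+1)}{(3k-1)(7k-13)}.
\]
Each of the three fractions on the right is less than $3/4$. Indeed, these
inequalities amount to the positivity of $k^2-5k-18$, $k^2-7k-6$, and
$7k^2-62k+51$, which holds for $k\ge10$. Hence $\theta_{k+2}<\theta_k$.
The last two columns of the table now give $\theta_k<0.47$ for all
$k\ge10$. Finally, $q\ge2k+1\ge21$, so $(q-1)/(2q)\ge10/21>0.47$.
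\end{proof}

\end{document}
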